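\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{main}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\GR}{GR}
\DeclareMathOperator{\SR}{SR}
\DeclareMathOperator{\PR}{PR}
\DeclareMathOperator{\AR}{AR}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\V}{\mathbf{V}}
\DeclareMathOperator{\Q}{Q}
\DeclareMathOperator{\bQ}{\underline{Q}}

\title{Border Subrank and Geometric Rank via a Single Determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kopparty, Moshkovitz and Zuiddam proved that the border subrank of a tensor
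never exceeds its geometric rank, and deduced the exact border subrank of
matrix multiplication. We give a short proof of both results, over every
field, for tensors of every order and matrices of every format. The proof
uses the pigeonhole principle, one determinant and transcendence degree.
We also shorten the proof of their limit formula for analytic rank.
\end{abstract}

\section{Introduction}

Many questions in complexity theory and extremal combinatorics ask how large
a diagonal tensor can be extracted from a given tensor. Kopparty, Moshkovitz
and Zuiddam~\cite{KMZ} introduced \emph{geometric rank} to bound this
quantity. Their main result places geometric rank between border subrank and
slice rank, and implies that Strassen's lower bound~\cite{Str} on the border
subrank of matrix multiplication is exact. In this paper, we:
\begin{itemize}
\item prove that border subrank is at most geometric rank by a direct
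elimination of variables, without first developing any properties of
geometric rank,
\item derive the value for matrix multiplication from one explicit solution
of $XY=0$,
\item and give a shorter route from the Lang--Weil bound to the relation
between geometric rank and analytic rank.
\end{itemize}

\subsection{Geometric rank and border subrank}

Let $k\ge2$ and put $d=k-1$. A $k$-tensor $T$ over a field $\FF$ is a
$k$-linear form on $\FF^{n_1}\times\dots\times\FF^{n_k}$. We collect its first
$d$ arguments into one vector $v$ of length $N=n_1+\dots+n_d$, and write
$T(v,z)$. The system $T(v,\cdot)=0$ consists of the equations $T(v,e_j)=0$
for $1\le j\le n_k$, each homogeneous of degree $d$. If $\V(T)$ is its set of
solutions over the algebraic closure of $\FF$, then the \emph{geometric rank}
is
\[
\GR(T)=N-\dim\V(T).
\]

A \emph{restriction} of $T$ is a tensor $T(A_1y_1,\dots,A_ky_k)$, where the
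$A_i$ are matrices over $\FF$. Suppose that the entries of the $A_i$ are
instead Laurent polynomials in $\eps$, and that the resulting expression is a
polynomial in $\eps$. Its constant term is then called a \emph{degeneration}
of $T$. Let $I_s=\sum_{i=1}^s (y_1)_i\cdots(y_k)_i$. The \emph{subrank}
$\Q(T)$ is the largest $s$ for which $I_s$ is a restriction of $T$, and the
\emph{border subrank} $\bQ(T)$ is the largest $s$ for which it is a
degeneration.

The \emph{partition rank} $\PR(T)$ is the least $r$ with
$T=\sum_{i=1}^r f_ig_i$, where $f_i$ and $g_i$ are multilinear forms in
complementary nonempty sets of arguments. Requiring one of the two sets to be
a singleton gives the \emph{slice rank} $\SR(T)$. Finally,
$\langle e,h,\ell\rangle$ is the tensor $\Tr(XYZ)$, where $X$, $Y$, $Z$ have
formats $e\times h$, $h\times\ell$, $\ell\times e$. Its system of equations
is $XY=0$.

\begin{example}\label{ex}
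For $\langle2,2,2\rangle$ we have $N=8$. The identity
\[
\begin{pmatrix}a&b\\c&bc/a\end{pmatrix}
\begin{pmatrix}-bp/a&-bq/a\\p&q\end{pmatrix}=0
\]
exhibits a solution with five free entries. Hence
$\GR(\langle2,2,2\rangle)\le 3$.
\end{example}

\subsection{Overview: earlier proofs}

\paragraph{The original proof.}
In~\cite{KMZ} the inequality $\bQ\le\GR$ comes at the end of a sequence of
structural results. A theorem on dimensions of fibers gives a formula for
$\GR$ in terms of rank strata. This formula shows that $\GR$ is symmetric in
the arguments of $T$, and symmetry gives monotonicity under restriction.
Semicontinuity of fiber dimension and the description of degeneration by orbit
closures extend monotonicity to degenerations. Additivity gives
$\GR(I_s)=s$. The value for matrix multiplication is then computed from the
dimensions of the rank strata.

\paragraph{The minrank proof.}
Van den Berg, Christandl, Lysikov, Nieuwboer, Walter and Zuiddam~\cite{BCL}
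gave a more direct proof of
$\bQ(\langle m,m,m\rangle)\le\lceil 3m^2/4\rceil$ over the complex numbers.
They control the minrank (the least rank of a nonzero matrix in the span of
the slices) under degenerations of matrix multiplication, and use polynomial
multiplication tensors as intermediaries. This is the closest earlier
simplification that we know. It treats matrix multiplication and does not
address the general inequality $\bQ\le\GR$, which is what later applications
such as~\cite{CY,CGZ} rely on.

\subsection{Our results}

The three theorems below are due to~\cite{KMZ}, and together contain all of
Theorems~1--6 of that paper. Our contribution lies in the proofs.

\paragraph{Border subrank.}
The central statement is the second inequality in the following chain.

\begin{main}\label{A}
Every tensor $T$ of order $k\ge2$, over any field, satisfies
\[
\Q(T)\le\bQ(T)\le\GR(T)\le\PR(T)\le\SR(T).
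\]
\end{main}

The idea is to feed the \emph{same} vector $u$ to the first $d$ arguments. The
equations of $I_s$ then become $u_1^d=\dots=u_s^d=0$, and every monomial of
large degree is a multiple of one of these powers. This says that a certain
square matrix is the identity. The matrix stays invertible under
perturbation, and inverting it makes $s$ coordinates of any solution of
$T(v,\cdot)=0$ algebraic over the others. We use no theorem on fibers,
semicontinuity or orbit closures, none of the structural properties of $\GR$
listed above, and no auxiliary tensor or notion of rank.

\paragraph{Matrix multiplication.}
By Theorem~\ref{A}, a single solution with many free entries bounds the border
subrank. The block version of Example~\ref{ex} is such a solution.

\begin{main}\label{B}
Let $1\le e\le h\le\ell$ and $\Delta=\max(0,e+h-\ell)$. Over any field,
\[
\bQ(\langle e,h,\ell\rangle)=\GR(\langle e,h,\ell\rangle)
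=eh-\lfloor\Delta^2/4\rfloor.
\]
For $e=h=\ell=m$ the common value is $\lceil 3m^2/4\rceil$.
\end{main}

\paragraph{Analytic rank.}
For a tensor $T$ over $\ZZ$ and a prime $p$, the reduction $T_p$ has
\emph{analytic rank}
$\AR(T_p)=-\log_p\mathbb{E}_{v,z}\exp(2\pi i\,T(v,z)/p)$, where $v$ and $z$
are uniform vectors over $\FF_p$.

\begin{main}\label{C}
If $T$ is a tensor of order $k\ge2$ with integer coefficients, then
\[
\liminf_{p\to\infty}\AR(T_p)=\GR(T).
\]
\end{main}

This theorem is independent of the other two. Like the original proof, ours
depends on the Lang--Weil bound. We need that bound only for hypersurfaces,
and we avoid the Bertini--Noether theorem, Cassels' embedding theorem and the
reduction of irreducible decompositions modulo $p$.

\paragraph{Sources of the ideas.}
The determinant we use is Macaulay's~\cite{Mac}; see also
\cite[Ch.~3, \S4]{CLO}. It is a multiple of the resultant of the forms
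$S(u,\dots,u,e_i)$, which is studied as the determinant of the tensor $S$
in~\cite{HHLQ}. Cayley's first hyperdeterminant was used to bound slice rank
in~\cite{AY}. Our elimination step is the classical argument that a linear
projection with center disjoint from a projective variety is finite
\cite[Ch.~1, \S5.3]{Sha}. What we have not found in the literature is the use
of these tools to prove $\bQ\le\GR$. To keep the paper self-contained we also
include two known short arguments: the one for $\GR\le\PR$, following
\cite[Theorem~7.1]{KMZ}, and Strassen's degeneration
\cite[Theorem~6.6]{Str}. The point count for Theorem~\ref{C} is assembled
from standard techniques.

\subsection*{Organization of this paper}
Section~\ref{sec:dim} recalls the description of dimension that we work with.
Sections~\ref{sec:border}, \ref{sec:mm} and~\ref{sec:ar} prove
Theorems~\ref{A}, \ref{B} and~\ref{C}, respectively.

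\section{Dimension as transcendence degree}\label{sec:dim}

Replacing $\FF$ by its algebraic closure leaves $\GR$ unchanged, cannot
decrease $\bQ$, and cannot increase $\PR$. To prove $\bQ\le\GR\le\PR$ we may
therefore assume that $\FF$ is algebraically closed, and in particular
infinite.

By a \emph{solution} we mean a vector $v$ with $T(v,\cdot)=0$ whose
coordinates lie in some extension field of $\FF$. We use dimension in the
form
\begin{equation}\label{eq:dim}
\dim\V(T)=\max\{\operatorname{trdeg}_{\FF}\FF(v)\mid v\text{ is a solution}\}.
\end{equation}
This is the standard fact that the dimension of an irreducible variety is the
transcendence degree of its function field \cite[Ch.~13]{Eis}, since the
fields $\FF(v)$ are exactly the function fields of the irreducible
subvarieties of $\V(T)$.

\section{Border subrank is at most geometric rank}\label{sec:border}

\begin{theorem}\label{thm:elim}
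If $I_s$ is a degeneration of $T$, then every solution of $T(v,\cdot)=0$ has
transcendence degree at most $N-s$ over $\FF$.
\end{theorem}

We may assume $s\ge1$. Let $u=(u_1,\dots,u_s)$ be variables and put
$t=s(d-1)+1$. The following lemma trades the degeneration for a restriction.

\begin{lemma}\label{lem:det}
If $I_s$ is a degeneration of $T$, then $T$ has a restriction $S$ of format
$s\times\dots\times s$ such that every monomial $\mu$ of degree $t$ in $u$ can
be written as
\begin{equation}\label{eq:mono}
\mu=\sum_{i=1}^s c_i(u)\,S(u,\dots,u,e_i)
\end{equation}
with forms $c_i$ of degree $t-d$.
\end{lemma}

\begin{proof}
By the pigeonhole principle, each monomial $\mu$ of degree $t$ is divisible by
some $u_i^d$. Fix such an $i=i(\mu)$. For a tensor $S$ of format
$s\times\dots\times s$, let $D(S)$ be the determinant of the linear map on
forms of degree $t$ given by
\begin{equation}\label{eq:map}
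\mu\longmapsto\frac{\mu}{u_{i(\mu)}^d}\;S(u,\dots,u,e_{i(\mu)}).
\end{equation}
Then $D$ is a polynomial in the coefficients of $S$. Since
$I_s(u,\dots,u,e_i)=u_i^d$, the map for $I_s$ is the identity, and $D(I_s)=1$.

By hypothesis there is a tensor $S_\eps$, polynomial in $\eps$, with $S_0=I_s$
and with $S_a$ a restriction of $T$ for every nonzero $a\in\FF$. The
polynomial $D(S_\eps)$ has constant term $1$, so $D(S_a)\ne0$ for some
$a\ne0$. For $S=S_a$ the map~\eqref{eq:map} is onto, which
gives~\eqref{eq:mono}.
\end{proof}

\begin{proof}[\bfseries\upshape Proof of Theorem~\ref{thm:elim}]
Take $S=T(A_1y_1,\dots,A_ky_k)$ from Lemma~\ref{lem:det}. The linear map
$u\mapsto(A_1u,\dots,A_du)$ from $\FF^s$ to $\FF^N$ is injective, because
by~\eqref{eq:mono} each $u_j^t$ vanishes on its kernel. So there are linear
coordinates $v=(u,w)$ on $\FF^N$, with $w=(w_1,\dots,w_{N-s})$, in which this
map is $u\mapsto(u,0)$. In these coordinates put
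\[
g_i(u,w)=T(v,A_ke_i).
\]
Each $g_i$ is a form of degree $d$ that vanishes at every solution, and
$g_i(u,0)=S(u,\dots,u,e_i)$. For each monomial $\mu$ of degree $t$ in $u$,
equation~\eqref{eq:mono} now gives
\begin{equation}\label{eq:reduce}
\mu-\sum_i c_i(u)\,g_i(u,w)=\sum_i c_i(u)\bigl(g_i(u,0)-g_i(u,w)\bigr).
\end{equation}
Every term of $g_i(u,0)-g_i(u,w)$ contains a variable from $w$, and so has
degree less than $d$ in $u$. Thus the right side of~\eqref{eq:reduce} has
degree less than $t$ in $u$.

Let $(\bar u,\bar w)$ be a solution and let $\KK=\FF(\bar w)$. Evaluating
\eqref{eq:reduce} there writes every monomial of degree $t$ in $\bar u$ as a
$\KK$-linear combination of monomials of lower degree. By induction on the
degree, the monomials of degree less than $t$ span $\KK[\bar u]$ over $\KK$.
Hence each $\bar u_j$ is algebraic over $\KK$, and
\[
\operatorname{trdeg}_\FF\FF(\bar u,\bar w)
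=\operatorname{trdeg}_\FF\FF(\bar w)\le N-s.\qedhere
\]
\end{proof}

\begin{proof}[\bfseries\upshape Proof of Theorem~\ref{A}]
The first and last inequalities hold by definition. The second is
Theorem~\ref{thm:elim} combined with~\eqref{eq:dim}. For the third, write
$T=\sum_{i=1}^r f_ig_i$ with $r=\PR(T)$, naming the factors so that $z$ occurs
in $g_i$. The $f_i$ are then forms of positive degree in $v$. Their common
zero set contains $0$ and lies in $\V(T)$. A nonempty zero set of $r$
polynomials has codimension at most $r$ (Krull's theorem,
\cite[Theorem~10.2]{Eis}), so $\GR(T)\le r$.
\end{proof}

\begin{remark}\label{rem:obs}
The proof of Theorem~\ref{thm:elim} uses only that $S$ is a restriction of $T$
with $D(S)\ne0$. So $D$ is an explicit obstruction: it equals $1$ at $I_s$,
and it vanishes on all $s\times\dots\times s$ restrictions of all tensors of
geometric rank less than $s$. In particular, the proof applies directly if
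degeneration is defined by Zariski closure. For $k=2$ the polynomial $D$ is
the ordinary determinant. For $k=3$ and $s=2$ it is the Sylvester determinant
of two binary quadratic forms.
\end{remark}

\section{Matrix multiplication meets Strassen's bound}\label{sec:mm}

Let $T=\langle e,h,\ell\rangle$ and $\Delta$ be as in Theorem~\ref{B}, and put
$r=\lfloor\Delta/2\rfloor$. Then $0\le r\le\Delta\le e\le h$ and
$r(\Delta-r)=\lfloor\Delta^2/4\rfloor$. The theorem follows from two explicit
constructions.

\begin{lemma}\label{lem:upper}
$\GR(T)\le eh-r(\Delta-r)$.
\end{lemma}

\begin{proof}
Fill matrices $A$, $B$, $C$, $U$ of formats $r\times r$, $r\times(h-r)$,
$(e-r)\times r$, $(h-r)\times\ell$ with distinct indeterminates, and set
\[
X=\begin{pmatrix}A&B\\C&CA^{-1}B\end{pmatrix},\qquad
Y=\begin{pmatrix}-A^{-1}BU\\U\end{pmatrix}.
\]
(For $r=0$ this means $X=0$ and $Y=U$.) Then $XY=0$, and the entries outside
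the two blocks involving $A^{-1}$ are algebraically independent.
By~\eqref{eq:dim}, $\GR(T)$ is at most the number of entries in those two
blocks, which is
\[
(e-r)(h-r)+r\ell=eh-r(e+h-\ell-r)=eh-r(\Delta-r).\qedhere
\]
\end{proof}

\begin{lemma}[Strassen]\label{lem:lower}
Over any field, $\bQ(T)\ge eh-r(\Delta-r)$.
\end{lemma}

\begin{proof}
Write $T=\sum x_{ab}y_{bc}z_{ca}$ with the index ranges $0\le a<e$,
$0\le b<h$ and $r\le c<r+\ell$. Multiply $x_{ab}$, $y_{bc}$, $z_{ca}$ by
$\eps^{a^2+2ab}$, $\eps^{b^2-2bc}$, $\eps^{c^2-2ca}$, respectively. Each term
acquires the factor $\eps^{(a+b-c)^2}$, so the constant term consists of the
terms with $c=a+b$. No two of these share a variable. Setting all other
variables to zero, we obtain $I_s$ as a degeneration, where $s$ counts the
pairs $(a,b)$ with $r\le a+b<r+\ell$.

Of the $eh$ pairs, at most $\binom{r+1}{2}$ have $a+b<r$. Those with
$a+b\ge r+\ell$ satisfy $(e-1-a)+(h-1-b)\le\Delta-r-2$, so there are at most
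$\binom{\Delta-r}{2}$ of them. Since $\Delta-r\in\{r,r+1\}$, the two binomial
coefficients sum to $r(\Delta-r)$.
\end{proof}

\begin{proof}[\bfseries\upshape Proof of Theorem~\ref{B}]
Lemma~\ref{lem:lower}, Theorem~\ref{A} and Lemma~\ref{lem:upper} give
\[
eh-r(\Delta-r)\le\bQ(T)\le\GR(T)\le eh-r(\Delta-r).\qedhere
\]
\end{proof}

\begin{remark}
If only the value of $\bQ(T)$ is wanted, one can apply Theorem~\ref{thm:elim}
directly to the pair $(X,Y)$ of Lemma~\ref{lem:upper}. Then
even~\eqref{eq:dim} is unnecessary, and the proof does not involve varieties
at all.
\end{remark}

\section{Analytic rank modulo large primes}\label{sec:ar}

Let $T$ be a tensor over $\ZZ$, let $n=\dim\V(T)$, and let $\nu(p)$ be the
number of $v\in\FF_p^N$ with $T(v,\cdot)=0$. Averaging first over $z$ in the
definition of analytic rank gives $\AR(T_p)=N-\log_p\nu(p)$. Theorem~\ref{C}
is therefore a consequence of the following count.

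\begin{theorem}\label{thm:count}
There are constants $c,C>0$, depending on $T$, such that $\nu(p)\le Cp^n$ for
all large primes $p$ and $\nu(p)\ge cp^n$ for infinitely many primes $p$.
\end{theorem}

We quote the Lang--Weil bound~\cite{LW} in this form: a polynomial over
$\FF_p$ in $n+1$ variables that is irreducible over $\overline{\FF}_p$ has
$p^n+O(p^{n-1/2})$ zeros in $\FF_p^{n+1}$, with an implied constant depending
only on $n$ and the degree.

\begin{lemma}\label{lem:hyp}
Let $P\in\ZZ[w_1,\dots,w_n][y]$ be monic of positive degree in $y$, with
nonzero discriminant. For infinitely many primes $p$, it has at least $p^n/2$
zeros in $\FF_p^{n+1}$.
\end{lemma}

\begin{proof}
Choose $a\in\ZZ^n$ such that $f(y)=P(a,y)$ has nonzero discriminant. By an
observation of Schur, $f$ has a root modulo infinitely many primes. Indeed,
this is clear if $f(0)=0$. Otherwise, for large $M$, the integer
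$f(M!f(0))/f(0)$ is $1$ modulo $M!$ and exceeds $1$ in absolute value, so it
has a prime factor greater than $M$.

Take such a prime $p$ not dividing the discriminant of $f$, and a root
$\beta\in\FF_p$. The root is simple, so exactly one irreducible factor $G$ of
$P$ over $\overline{\FF}_p$ vanishes at $(a,\beta)$. Scale $G$ to have a
coefficient equal to $1$. The Frobenius automorphism fixes the coefficients of
$P$ and the point $(a,\beta)$, so by uniqueness it fixes the coefficients of
$G$. Thus $G$ is defined over $\FF_p$, and the Lang--Weil bound gives it at
least $p^n/2$ zeros when $p$ is large.
\end{proof}

\begin{proof}[\bfseries\upshape Proof of Theorem~\ref{thm:count}]
Let $R$ be the quotient of $\QQ[v]$ by the forms $T(v,e_j)$. By Noether
normalization \cite[Theorem~13.3]{Eis}, $R$ is a finite module over a
polynomial subring $\QQ[w]=\QQ[w_1,\dots,w_n]$. After scaling, $w$ is
represented by a tuple $W(v)$ of integer polynomials.

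Each coordinate $v_j$ satisfies in $R$ a monic equation over $\QQ[w]$. These
equations are witnessed by finitely many polynomial identities over $\QQ$,
which remain valid modulo all large primes. So a solution $v\in\FF_p^N$ is
determined by $W(v)\in\FF_p^n$ up to a bounded number of choices. This proves
the upper bound.

For the lower bound, divide the nonzero algebra $R\otimes_{\QQ[w]}\QQ(w)$ by a
maximal ideal. The result is a finite field extension of $\QQ(w)$ containing a
solution $\xi$ with $W(\xi)=w$. Let $\theta$ be a primitive element, scaled so
that its monic minimal polynomial $P$ lies in $\ZZ[w][y]$. The discriminant of
$P$ is nonzero, as the characteristic is zero. Choose a nonzero $b\in\ZZ[w]$
such that the coordinates of $\xi$ lie in
\[
\ZZ[w,1/b][\theta]\cong\ZZ[w,1/b][y]/(P).
\]
Every zero $(\alpha,\beta)\in\FF_p^n\times\FF_p$ of $P$ with $b(\alpha)\ne0$
defines a homomorphism from this ring to $\FF_p$, which sends $\xi$ to a
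solution $v$ with $W(v)=\alpha$. Each $\alpha$ extends to at most $\deg_yP$
zeros of $P$, and for large $p$ only $O(p^{n-1})$ vectors $\alpha$ have
$b(\alpha)=0$. For the primes of Lemma~\ref{lem:hyp} we conclude that
\[
\nu(p)\ge\frac{p^n}{2\deg_yP}-O(p^{n-1}).\qedhere
\]
\end{proof}

\section{Open problems}

The proofs above leave two questions unanswered.
\begin{itemize}
\item Does Remark~\ref{rem:obs} have a converse? That is, over an
algebraically closed field, does $\GR(T)\ge s$ imply that $D(S)\ne0$ for some
$s\times\dots\times s$ restriction $S$ of $T$?
\item Theorem~\ref{C} needs only $\nu(p)\ge p^{n-o(1)}$ along a sequence of
primes. Is there a proof of this weaker estimate that is substantially easier
than the Lang--Weil bound?
\end{itemize}

\end{document}
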